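\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{exa}{Example}

\newcommand\A{\Rightarrow}
\newcommand\I[1]{[\![#1]\!]}
\newcommand\ms[1]{\mathsf{#1}}
\newcommand\sB{\ms{B}}
\newcommand\sC{\ms{C}}
\newcommand\sL{\ms{L}}
\newcommand\sN{\ms{N}}
\newcommand\sO{\ms{O}}
\newcommand\bF{\mathbb{F}}
\newcommand\bN{\mathbb{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\kh{\mathfrak{h}}
\newcommand\SN{\mathrm{SN}}
\newcommand\Cas{\mathrm{Cas}}
\newcommand\Ty{\mathrm{Ty}}
\newcommand\oT{\overline{\Theta}}

\title{Size-based termination of higher-order rewriting\\ over general size domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a termination criterion for the simply-typed $\lambda$-calculus with rewrite rules that strictly extends Blanqui's size-based criterion. It needs no finite branching, minimality or monotony hypothesis, and rules may match on defined symbols and use non-positive arguments of constructors. For left-linear algebraic rules with fully applied symbols that do not extract functions from data, the syntactic form of the criterion is exact: it holds if and only if termination survives the addition of countable non-deterministic choice. We also show that annotations built from sum, product and maximum can be checked over the natural numbers even when terms have transfinite sizes, and that typing is decidable in the absence of product.
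\end{abstract}

\section{Introduction}

We study the termination (strong normalization) of the simply-typed $\lambda$-calculus combined with rewrite rules. Such rules model functional programs and the definitions accepted by proof assistants.

The rules of Figure~\ref{fig-ord} operate on ordinal notations, built from $\ms{zero}:\sO$, $\ms{succ}:\sO\A\sO$ and $\ms{lim}:(\sN\A\sO)\A\sO$. There is a short informal reason for their termination. Let $\ms{succ}$ and $\ms{lim}$ add one to the size, and let the size of $\ms{add}\,t\,u$ be one plus the sum of the sizes of $t$ and $u$. No rule increases the size. The second argument of $\ms{add}$ shrinks at each recursive call, and so does the argument of $\ms{swap}$, since a sum does not depend on the order of its terms.

\begin{figure}[ht]
\caption{Addition on ordinal notations and a non-structural recursion\label{fig-ord}}
\[
\begin{array}{rcl}
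\ms{add}\,x\,\ms{zero}&\to&x\\
\ms{add}\,x\,(\ms{succ}\,y)&\to&\ms{succ}\,(\ms{add}\,x\,y)\\
\ms{add}\,x\,(\ms{lim}\,F)&\to&\ms{lim}\,(\lambda n.\,\ms{add}\,x\,(F\,n))\\
\ms{add}\,x\,(\ms{add}\,y\,z)&\to&\ms{add}\,(\ms{add}\,x\,y)\,z\\
\ms{swap}\,(\ms{add}\,x\,(\ms{lim}\,F))&\to&\ms{lim}\,(\lambda n.\,\ms{swap}\,(\ms{add}\,(F\,n)\,x))
\end{array}
\]
\end{figure}

This reasoning treats the defined symbol $\ms{add}$ as a constructor, and it calculates with integers although the size of $\ms{lim}\,F$ may be infinite. Our aim is to justify such arguments in general, and to determine how far arguments about sizes can go. We first review the work on which we build.

\subsection{Termination based on sized types}

Hughes, Pareto and Sabry \cite{HPS96} annotated types with upper bounds on sizes, so that termination follows from type-checking. The reference result for rewriting is Theorem~1 of Blanqui \cite{B18}. It covers positive inductive types and user-defined ordinal sizes, and does not assume confluence. It has the following restrictions.
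\begin{itemize}
\item Rewriting is finitely branching.
\item The size function of a constructor is monotone, exceeds the sizes of its recursive arguments, and never returns an infinite limit ordinal.
\item The annotated arguments of a function are of base type and carry distinct variables, in which the annotation of the result is monotone (\emph{monotony}).
\item Each variable of a right-hand side is reached in the left-hand side through positive arguments of constructors (\emph{accessibility}).
\item The sizes of the arguments of a left-hand side are exactly described by size expressions (\emph{minimality}). This semantic condition can be unsatisfiable.
\end{itemize}
Blanqui also decides the typing condition when size constraints have most general solutions, and proves that they do in the successor algebra. He notes that this fails with addition, and leaves the max-successor, plus and max-plus algebras to future work.

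Some of these restrictions have been lifted separately. Blanqui and Roux \cite{BRo09} show that minimality is automatic when the size is the height and $\max$ is available. Through semantic labelling, they also handle some systems that match on defined symbols. Roux \cite{R11} replaces numbers by patterns and extracts dependency pairs from types, for finitely branching constructor systems on binary trees. For functional languages, Abel \cite{A12} and Abel and Pientka \cite{AP16} use inflationary iteration, an idea that Abel traces to Sprenger and Dam. Such an iteration exists without positivity, and matching then introduces a fresh size below the known bound. Lepigre and Raffalli \cite{LR16} combine this with the size-change principle \cite{LJB01}.

The last three works use successor annotations only. Addition is allowed in \cite{BGR08}. Presburger arithmetic \cite{BRi06} and more general arithmetic \cite{ADL17} have been used when all sizes are finite.

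\subsection{Termination based on dependency pairs and models}

Static dependency pairs \cite{FK19,BGH19} allow matching on defined symbols, as does the computability closure \cite{B16}. However, static pairs replace the bound variables of a call by arbitrary terms, and the variables that a rule may use are restricted by positivity.

Coquand and Spiwack \cite{CS07} build, from intersection types, a model in which a term terminates if its value is not $\bot$. Berger \cite{Be08} extends this to non-confluent rules and proves a converse. These results characterize the termination of individual terms. We know of no earlier characterization of the rewrite systems that sized types can prove terminating.

\subsection{Contributions}

\begin{enumerate}
\item We prove a criterion (Theorem~\ref{thm-sn}) with none of the five restrictions above. Sizes range over any quasi-order in which countable sets are bounded, and positivity is relaxed to a condition on ranks. The criterion contains Blanqui's (Proposition~\ref{prop-old}), and the inclusion is strict (Section~\ref{sec-ex}).

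\item We determine its strength on \emph{plain} systems, a class containing all left-linear first-order systems and the usual functionals on first-order data. A plain system satisfies the syntactic form of the criterion if and only if it still terminates after adding constants that choose among countably many terms (Theorem~\ref{thm-exact}). Thus, on this class, it subsumes every method whose conclusions are stable under such choices.

\item For annotations built from $+$, $\times$ and $\max$, we show that it suffices to check the typing conditions over $\bN$, and the absence of cycles in a call graph over $\bN$ (Theorem~\ref{thm-nat}). No ordinal and no well-founded ordering on calls has to be supplied, whatever the data types are.

\item In the max-plus algebra, we decide these typing conditions and compute the smallest call graph (Theorem~\ref{thm-dec}), without most general solutions.
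\end{enumerate}

Our treatment of matching and of negative occurrences adapts \cite{A12,AP16}. Letting defined symbols take part in the interpretation of sorts comes from \cite{B16}. Ordering typed instances of symbols is in the spirit of \cite{BRo09,R11}.

\subsection{Organization of the paper}

Section~\ref{sec-terms} fixes notations. Section~\ref{sec-size} defines sizes and interprets sized types. Section~\ref{sec-sn} proves the criterion, and Section~\ref{sec-exact} its exactness. Section~\ref{sec-nat} gives its arithmetical form, which is applied to examples in Section~\ref{sec-ex}. Section~\ref{sec-dec} deals with decidability.

\section{Types, terms and computability}
\label{sec-terms}

In this section, we describe the calculus. It is that of \cite{B18}, except that we do not separate constructors from other symbols.

\subsection{Terms and rewriting}

Types are built with $\A$ from a countable set of sorts $\sB,\sC,\ldots$ We fix a countably infinite set of variables and a countable set $\bF$ of symbols. Each symbol $f$ has a type $\Theta(f)=T_1\A\ldots\A T_n\A\sB$. We call $\sB$ its \emph{target}, and say that $f\,t_1\ldots t_n$ is \emph{fully applied}. Terms are built from variables and symbols by application and abstraction $\lambda x^T.t$, modulo $\alpha$-equivalence. They need not be well-typed. There are countably many of them.

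A \emph{rule} is a pair $f\,\vec l\to r$ whose sides have a common type in some environment, and such that the free variables of $r$ are free in $\vec l$. We fix an arbitrary set $\cR$ of rules. The relation $\to$ is the union of $\beta$-reduction and of the closure of $\cR$ under substitution and context. We write $\SN$ for the set of terminating terms. Let $H_\sB(t)$ be the set of fully applied terms $g\,\vec u$ such that $t\to^*g\,\vec u$ and $g$ is a symbol of target $\sB$.

\subsection{Computability}

A term is \emph{neutral} if it has the form $x\,\vec v$ or $(\lambda x.t)\,u\,\vec v$. A \emph{computability predicate} is a subset of $\SN$ that is closed under reduction and contains each neutral term whose one-step reducts it all contains.

We use the following standard facts \cite{GLT89}. A computability predicate contains all variables. The set $\SN$ is a computability predicate, and so is the intersection of a non-empty family of computability predicates. If $\mathcal U$ and $\mathcal V$ are computability predicates, then so is $\mathcal U\A\mathcal V=\{t\mid\forall u\in\mathcal U,\ t\,u\in\mathcal V\}$. This set contains $\lambda x.t$ as soon as $t[u/x]\in\mathcal V$ for all $u\in\mathcal U$.

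\section{Sizes of computable terms}
\label{sec-size}

In this section, we define the terms of size at most $a$ directly by an equation. We never need a term to have a least size.

\subsection{Sized types}

\begin{dfn}[Size domains and sized types]
A \emph{size domain} is a non-empty quasi-ordered set in which every countable subset has an upper bound. We fix a size domain $D_\sB$ for each sort $\sB$, and a new element $\infty$ strictly above all sizes.

The \emph{sized types} over $\sB$ are the \emph{atoms} $\sB_a$ with $a\in D_\sB\cup\{\infty\}$. The sized types over $U\A V$ are the expressions $X\A P$, where $X$ is a non-empty set of sized types over $U$ and $P$ is a sized type over $V$.
\end{dfn}

Examples of size domains are $\omega_1$, its finite powers, and every complete lattice. A set $X$ is read as an intersection, as in \cite{vB92}; infinite sets express quantification over sizes. We write $Q\A P$ for $\{Q\}\A P$ and $\sB$ for $\sB_\infty$, so that every type is a sized type over itself. An occurrence of an atom is \emph{negative} if it lies to the left of an odd number of the arrows above it, and \emph{positive} otherwise.

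Beyond some size, increasing a bound will add no new terms. Subtyping takes this size as a parameter.

\begin{dfn}[Subtyping]
A \emph{threshold} is a family $\kappa$ of elements $\kappa_\sB\in D_\sB\cup\{\infty\}$. It is \emph{proper} if no $\kappa_\sB$ is $\infty$. We define:
\begin{itemize}
\item $\sB_a\le_\kappa\sB_b$ if $a\le b$ or $\kappa_\sB\le b$;
\item $(X\A P)\le_\kappa(X'\A P')$ if $X'\le_\kappa X$ and $P\le_\kappa P'$;
\item $X\le_\kappa Y$, for sets, if each $Q\in Y$ satisfies $P\le_\kappa Q$ for some $P\in X$.
\end{itemize}
\end{dfn}

The relation $\le_\kappa$ is a quasi-order, and it grows when $\kappa$ decreases. The constant threshold $\infty$ gives ordinary subtyping.

\subsection{Measures}

\begin{dfn}[Measure]\label{def-measure}
A \emph{shape} for a symbol $g:T_1\A\ldots\A T_n\A\sB$ is a tuple $(Y_1,\ldots,Y_n;b)$, where $b\in D_\sB$ and $Y_i$ is a possibly empty set of sized types over $T_i$.

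A \emph{measure} gives a set $M(g)$ of shapes to each symbol $g$. We require the existence of a \emph{rank} function $\rho$ from atoms to ordinals such that:
\begin{itemize}
\item $\rho(\sB_a)\le\rho(\sB_b)$ whenever $a\le b$;
\item if $g$ has target $\sB$, $(\vec Y;b)\in M(g)$ and $\sC_c$ occurs in an element of some $Y_i$, then $\rho(\sC_c)\le\rho(\sB_b)$, and the inequality is strict if the occurrence is negative.
\end{itemize}
The measure is \emph{trivial} on $g$ if $M(g)=\{(\emptyset,\ldots,\emptyset;b)\mid b\in D_\sB\}$.
\end{dfn}

A shape says that $g$ contributes size $b$ when its arguments have the types $\vec Y$. When ranks depend on sorts only, the second requirement is Mendler's positivity condition \cite{M91}.

\begin{dfn}[Interpretation]
An \emph{interpretation} maps atoms to sets of terms. It is extended by $\I{X\A P}=\I X\A\I P$, $\I X=\bigcap_{P\in X}\I P$ for $X\ne\emptyset$, and $\I\emptyset=\SN$. It must satisfy, for all $\sB$ and $a\in D_\sB$,
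\begin{align}
\I{\sB_a}&=\{t\in\SN\mid\forall g\,\vec u\in H_\sB(t),\ \exists(\vec Y;b)\in M(g),\ b\le a\text{ and }\vec u\in\I{\vec Y}\},\label{eq-a}\\
\I{\sB_\infty}&=\textstyle\bigcup_{c\in D_\sB}\I{\sB_c}.\label{eq-inf}
\end{align}
A threshold $\kappa$ is \emph{saturated} if $\I{\sB_{\kappa_\sB}}=\I{\sB_\infty}$ for all $\sB$.
\end{dfn}

\begin{lem}\label{lem-exists}
Every measure has an interpretation.
\end{lem}

\begin{proof}
We interpret all the atoms of rank $\xi$ together, by induction on $\xi$. Let $\sB_a$ have rank $\xi$. The right-hand side of \eqref{eq-a} only involves shapes with $b\le a$, hence with $\rho(\sB_b)\le\xi$. So it only involves atoms of rank at most $\xi$, and those of rank $\xi$ occur positively. The same holds for \eqref{eq-inf}. Once the atoms of smaller rank are interpreted, the right-hand sides therefore define a monotone operator on families of sets of terms. It has a fixpoint by the Knaster--Tarski theorem.
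\end{proof}

We fix a measure and any interpretation of it.

\begin{lem}\label{lem-int}\hfill
\begin{enumerate}
\item There is a proper saturated threshold.
\item Every $\I P$ is a computability predicate.
\item If $\kappa$ is saturated and $P\le_\kappa Q$, then $\I P\subseteq\I Q$. The same holds for sets of sized types.
\item Let $\kappa$ be saturated, $g$ have target $\sB$, $(\vec Y;b)\in M(g)$, $\vec t\in\I{\vec Y}$ and $\sB_b\le_\kappa\sB_a$. If all one-step reducts of $g\,\vec t$ are in $\I{\sB_a}$, then so is $g\,\vec t$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq-a} and \eqref{eq-inf}, $\I{\sB_a}$ is monotone in $a$.
\begin{enumerate}
\item For each $t\in\I{\sB_\infty}$, pick $a_t\in D_\sB$ with $t\in\I{\sB_{a_t}}$. There are countably many terms, so the $a_t$ have an upper bound $\kappa^0_\sB\in D_\sB$. The threshold $\kappa^0$ is saturated.
\item Let $a\in D_\sB$. If $t\to t'$, then $H_\sB(t')\subseteq H_\sB(t)$. If $t$ is neutral, then $H_\sB(t)$ is the union of the $H_\sB(t')$ with $t\to t'$. Hence $\I{\sB_a}$ is a computability predicate. By item 1, so is $\I{\sB_\infty}$. The rest follows by induction on types.
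\item If $\kappa_\sB\le b$, then $\I{\sB_b}=\I{\sB_\infty}$. This and monotony settle the case of atoms. The rest follows by induction on types.
\item There is $c\in D_\sB$ with $b\le c$ and $\I{\sB_c}=\I{\sB_a}$. Indeed, if $b\le a\ne\infty$, take $c=a$. Otherwise $\I{\sB_a}=\I{\sB_\infty}$, and we take $c$ above $b$ and $\kappa^0_\sB$. Now $g\,\vec t$ terminates, and an element of $H_\sB(g\,\vec t)$ is either $g\,\vec t$ itself or in $H_\sB(t')$ for a one-step reduct $t'$. In both cases it satisfies the condition of \eqref{eq-a} for $c$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Sizes of matched terms}

An \emph{environment} is a set of pairs $(h,P)$, where $h$ is a variable or a symbol. The same $h$ may occur in many pairs. A substitution $\theta$ \emph{satisfies} an environment if $h\theta\in\I P$ for each of its pairs.

\begin{dfn}[Case analysis]
Let $l_1,\ldots,l_m$ be well-typed terms, and $X_i$ a set of sized types over the type of $l_i$. A \emph{case analysis} of $\vec l$ at $\vec X$ is a set of environments on variables such that every $\theta$ with $\vec l\theta\in\I{\vec X}$ satisfies one of them.

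The \emph{canonical} case analysis $\Cas(\vec l,\vec X)$ is the set of unions $\Gamma_1\cup\ldots\cup\Gamma_m$ with $\Gamma_i\in\Cas(l_i,X_i)$, where:
\begin{itemize}
\item $\Cas(x,X)$ has the single element $\{(x,P)\mid P\in X\}$;
\item if $g\,\vec p$ is fully applied, $\Cas(g\,\vec p,X)$ consists of the unions $\bigcup_{\sB_a\in X}\Gamma_a$ in which each $\Gamma_a$ belongs to $\Cas(\vec p,\vec Y)$ for some $(\vec Y;b)\in M(g)$ with $b\le a$;
\item $\Cas(l,X)=\{\emptyset\}$ in the other cases.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem-cas}
$\Cas(\vec l,\vec X)$ is a case analysis of $\vec l$ at $\vec X$.
\end{lem}

\begin{proof}
We show by induction on $l$ that, if $l\theta\in\I X$, then $\theta$ satisfies an element of $\Cas(l,X)$. Only the case $l=g\,\vec p$ needs an argument. Let $\sB_a\in X$. Since $l\theta\in H_\sB(l\theta)$, equations \eqref{eq-a} and \eqref{eq-inf} give $(\vec Y;b)\in M(g)$ with $b\le a$ and $\vec p\theta\in\I{\vec Y}$. The induction hypothesis provides $\Gamma_a$.
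\end{proof}

This lemma replaces both accessibility and minimality. It applies to every left-hand side, and $\Cas$ depends on the measure only.

\section{Termination criterion}
\label{sec-sn}

In this section, we prove that $\cR$ terminates if sized types can be given to its symbols in a well-founded manner, each rule being typed with instances obtained earlier.

\subsection{Typing with sized types}

The judgment $\Delta\vdash_\kappa t:P$ is defined in Figure~\ref{fig-typ}. There, $\Delta[x:X]$ is obtained from $\Delta$ by replacing the pairs on $x$ by the pairs $(x,Q)$ with $Q\in X$, and in (lam) the elements of $X$ are over $U$.

\begin{figure}[ht]
\caption{Typing rules\label{fig-typ}}
\[
\text{(ax)}\ \frac{(h,Q)\in\Delta\qquad Q\le_\kappa P}{\Delta\vdash_\kappa h:P}
\qquad\qquad
\text{(lam)}\ \frac{\Delta[x:X]\vdash_\kappa t:P}{\Delta\vdash_\kappa\lambda x^U.t:X\A P}
\]
\[
\text{(app)}\ \frac{\Delta\vdash_\kappa t:X\A P\qquad\Delta\vdash_\kappa u:Q\ \text{ for all }Q\in X}{\Delta\vdash_\kappa t\,u:P}
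\]
\end{figure}

\begin{lem}\label{lem-typ}\hfill
\begin{enumerate}
\item Let $\Delta\vdash_\kappa t:P$ and $P\le_\kappa P'$. Assume that, for each $(h,Q)\in\Delta$ with $h$ a symbol or a free variable of $t$, there is $(h,Q')\in\Delta'$ with $Q'\le_\kappa Q$. Then $\Delta'\vdash_\kappa t:P'$.
\item Let $\Delta^\theta=\{(h,Q)\mid\Delta\vdash_\kappa h\theta:Q\}$. Then $\Delta\vdash_\kappa t\theta:P$ iff $\Delta^\theta\vdash_\kappa t:P$.
\item Let $t$ have the simple type $T$. If $\Delta\vdash_\kappa h:U$ for each symbol or free variable $h:U$ of $t$, then $\Delta\vdash_\kappa t:T$.
\item If $\kappa$ is saturated, $\Delta\vdash_\kappa t:P$ and $\theta$ satisfies $\Delta$, then $t\theta\in\I P$.
\end{enumerate}
\end{lem}

\begin{proof}
Each item is proved by induction on $t$, with bound variables chosen fresh for $\theta$. The case of an application is always immediate.
\begin{enumerate}
\item For (ax), use transitivity. For (lam), a supertype of $X\A P_0$ is some $X'\A P_0'$ with $X'\le_\kappa X$ and $P_0\le_\kappa P_0'$. The induction hypothesis then applies to $\Delta[x:X]$ and $\Delta'[x:X']$.
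\item If $t=h$, this is item 1. If $t=\lambda x.u$, item 1 shows that $(\Delta[x:X])^\theta$ and $\Delta^\theta[x:X]$ give the same types to $u$.
\item Follow the simple typing derivation, with singletons for the sets $X$.
\item For (ax), use Lemma~\ref{lem-int}(3). For (lam), let $u\in\I X$. Extending $\theta$ by $x\mapsto u$ satisfies $\Delta[x:X]$. We conclude by the induction hypothesis and the property of abstractions recalled in Section~\ref{sec-terms}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Termination conditions}

\begin{dfn}[Certificate]\label{def-cert}
A \emph{declaration} is a pair $(f,P)$ with $P$ over $\Theta(f)$. A family $K=(k_i)_{i\in I}$ of declarations is \emph{valid at $\kappa$} if there is a well-founded relation $\prec$ on $I$ such that each $k_i=(f,X_1\A\ldots\A X_n\A\sB_a)$ satisfies:
\begin{itemize}
\item\textbf{Size.} There is $(\vec Y;b)\in M(f)$ with $\sB_b\le_\kappa\sB_a$ and $X_j\le_\kappa Y_j$ for all $j$.
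\item\textbf{Rules.} For each rule $f\,l_1\ldots l_m\to r$, there is a case analysis of $\vec l$ at $X_1,\ldots,X_m$ all of whose elements $\Gamma$ satisfy
\[\Gamma\cup\{k_j\mid j\prec i\}\vdash_\kappa r:X_{m+1}\A\ldots\A X_n\A\sB_a.\]
\end{itemize}
A valid family is a \emph{certificate at $\kappa$} if it also satisfies:
\begin{itemize}
\item\textbf{Coverage.} Each symbol $f$ has a declaration $(f,P)$ in $K$ with $P\le_\kappa\Theta(f)$.
\end{itemize}
A valid family is \emph{canonical} if its case analyses are the canonical ones.
\end{dfn}

The notion of canonical certificate mentions neither reduction nor the interpretation: it is the syntactic form of the criterion. Other case analyses are only used in Proposition~\ref{prop-old}. Note that a certificate at $\kappa$ is a certificate at every smaller threshold.

\begin{thm}[Termination criterion]\label{thm-sn}
Let $\cR$ be any set of rules.
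\begin{enumerate}
\item If $K$ is valid at a saturated threshold, then $f\in\I P$ for each $(f,P)$ in $K$.
\item If there is a certificate at every proper threshold, then $\to$ terminates on well-typed terms.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Computability of symbols.} We prove item 1 by induction on $\prec$. Let $k_i=(f,X_1\A\ldots\A X_n\A\sB_a)$. We show that $f\,\vec t\in\I{\sB_a}$ for all $\vec t\in\I{\vec X}$. The $t_j$ terminate, so we can use an inner induction on $\vec t$, ordered by reduction in one component.

Take $(\vec Y;b)$ given by Size. By Lemma~\ref{lem-int}(3), $\vec t\in\I{\vec Y}$. By Lemma~\ref{lem-int}(4), it remains to check that each one-step reduct $u$ of $f\,\vec t$ is in $\I{\sB_a}$.
\begin{itemize}
\item If the step takes place in some $t_j$, the inner induction hypothesis applies.
\item Otherwise, $u=r\theta\,t_{m+1}\ldots t_n$ for a rule $f\,l_1\ldots l_m\to r$ with $l_j\theta=t_j$ for $j\le m$. The substitution $\theta$ satisfies some $\Gamma$ of the case analysis given by Rules. It satisfies $\{k_j\mid j\prec i\}$ by the outer induction hypothesis. By Lemma~\ref{lem-typ}(4), $r\theta\in\I{X_{m+1}\A\ldots\A X_n\A\sB_a}$. Hence $u\in\I{\sB_a}$.
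\end{itemize}

\textbf{Computability of well-typed terms.} By Lemma~\ref{lem-int}(1), there is a certificate at a saturated threshold. By item 1, Coverage and Lemma~\ref{lem-int}(3), each symbol $f$ is in $\I{\Theta(f)}$. Variables are in every computability predicate. So items 3 and 4 of Lemma~\ref{lem-typ}, with the identity substitution, put every term of type $T$ in $\I T\subseteq\SN$.
\end{proof}

\begin{exa}[Incomparable sizes]
Consider $\ms f\,\ms a\to\ms f\,\ms b$ and $\ms g\,\ms b\to\ms g\,\ms a$ on a single sort $\sB$. Take the subsets of $\{\ms a,\ms b\}$ as sizes. Let $\ms a$ and $\ms b$ each have one shape, of size $\{\ms a\}$ and $\{\ms b\}$ respectively, and let the measure be trivial on $\ms f$ and $\ms g$. First declare $\ms a:\sB_{\{\ms a\}}$, $\ms b:\sB_{\{\ms b\}}$, $\ms f:\sB_{\{\ms b\}}\A\sB$ and $\ms g:\sB_{\{\ms a\}}\A\sB$. For the last two, the canonical case analyses are empty. Then declare $\ms f,\ms g:\sB_{\{\ms a,\ms b\}}\A\sB$. This is a certificate at every proper threshold.
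\end{exa}

\subsection{Blanqui's criterion as a special case}

We recall what we need from \cite{B18}, under the hypotheses of its Theorem~1. Each symbol $h$ has an annotated type $\oT(h)$ with result annotation $\sigma^h$. For a fixed limit ordinal $\kh$, each sort has an increasing family $(\mathcal S^\sB_a)_{a\le\kh}$ of sets of terms. The elements of $\mathcal S^\sB_\kh$ are called computable, and each has a least index $o(t)<\kh$.
\begin{itemize}
\item[(B1)] A term $t$ is in $\mathcal S^\sB_\kh$ iff it terminates and each constructor term in $H_\sB(t)$ has computable accessible arguments. In the types of these arguments, $\sB$ occurs only positively and the other sorts are smaller than $\sB$ in a well-founded order \cite[Section~2.5]{B18}.
\item[(B2)] $o(t)$ is the maximum, or $0$ if there is none, of the ordinals $\Sigma^c(o(\vec u))$ for the constructor terms $c\,\vec u\in H_\sB(t)$. Here $\Sigma^c$ is the monotone function of the sizes of the annotated arguments denoted by $\sigma^c$, and is $0$ if $\sigma^c=\infty$.\footnote{As in the proofs of \cite{B18}, monotony refers to the interpretation in ordinals, and a lone variable, as in $\ms{zero}:\sO_\alpha$, denotes the function $0$.} This follows by induction on $t$ from \cite[Lemmas 3 and 11, Corollary 2]{B18}, since $t$ has finitely many reducts and none has an infinite limit as size.
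\item[(B3)] Each rule $f\,\vec l\to r$ comes with an annotated environment $\Gamma$ and size expressions $\varphi$ for the variables $\vec\alpha$ of $\oT(f)$. If $\vec l\theta$ is computable, there is a valuation $\nu$ below $\kh$ such that $\theta$ satisfies $\Gamma\nu$ and $\alpha_i\varphi\nu=o(l_i\theta)$. This is minimality, together with step (ii) of the proof of \cite[Theorem~1]{B18}.
\item[(B4)] The term $r$ is typed in $\Gamma$ with result annotation $\sigma^f\varphi$, and $\sigma^f$ is monotone. In each instance $\oT(g)\psi$ used, either $g$ is below $f$ in a well-founded precedence that puts constructors first, or $g$ is equivalent to $f$, $\psi$ is finite and $(g,\psi\nu)<_\kh(f,\varphi\nu)$ for all $\nu$. The relation $<_\kh$ is well-founded, and is preserved when the sizes on its right increase.
\end{itemize}

\begin{prop}\label{prop-old}
A system satisfying the hypotheses of \cite[Theorem~1]{B18} satisfies those of Theorem~\ref{thm-sn}(2), for a suitable measure and interpretation.
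\end{prop}

\begin{proof}
Let every $D_\sB$ be the set of ordinals up to and including $\kh$. Give the value $\kh$ to $\infty$, to missing annotations, and to every expression containing a variable of value $\kh$. The measure is trivial on function symbols. A constructor $c$ has one shape $(\vec Y;b)$ for each valuation $\mu$. The set $Y_i$ consists of the $i$-th argument type of $\oT(c)\mu$ if this argument is accessible, and is empty otherwise. The size $b$ is $\sigma^c\mu$, or $0$ if $\sigma^c=\infty$. By (B1), the order on sorts provides ranks.

Put $\I{\sB_a}=\mathcal S^\sB_a$ and $\I{\sB_\infty}=\mathcal S^\sB_\kh$. Let $c\,\vec u$ be a terminating constructor term. The arguments $\vec u$ fit some shape of $c$ iff the accessible ones are computable, because annotated occurrences are positive. In this case, by monotony, the least size of such a shape is $\Sigma^c(o(\vec u))$. Hence (B1) and (B2) give equation \eqref{eq-a}, and we have an interpretation.

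Let $K$ consist of all $(h,\oT(h)\mu)$, indexed by the pairs $(h,\mu)$. Call $\mu$ small if it does not take the value $\kh$. Put $(g,\mu')\prec(f,\mu)$ if $g$ is below $f$, or if $g$ and $f$ are equivalent function symbols, $\mu'$ is small, and either $\mu$ is not small or $(g,\mu')<_\kh(f,\mu)$. This relation is well-founded. Size holds by construction. Coverage holds at every proper threshold, with $\mu$ constantly $\kh$.

For Rules at $(f,\mu)$, take the environments $\Gamma\nu$ with $\nu$ small and $\varphi\nu\le\mu$. By (B3), they form a case analysis. Instantiate the derivation of (B4) by $\nu$, and remove its subtyping steps by Lemma~\ref{lem-typ}(1). Since $\varphi\nu\le\mu$, it only uses declarations below $(f,\mu)$, and $\sigma^f\varphi\nu\le\sigma^f\mu$.
\end{proof}

\section{Exactness of the criterion for plain systems}
\label{sec-exact}

In this section, we characterize the plain systems that have canonical certificates. We fix a type for each variable, with infinitely many variables of each type.

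\begin{dfn}[Plain system]
A term is \emph{full} if it is well-typed and every occurrence of a symbol in it is fully applied. A rule $f\,\vec l\to r$ is \emph{plain} if:
\begin{itemize}
\item both sides are full terms of the same sort;
\item the left-hand side has no abstraction, no applied variable and no repeated variable;
\item each free variable of $r$ of arrow type is one of the $l_i$.
\end{itemize}
A system is plain if all its rules are.
\end{dfn}

In the left-hand side of a plain rule, every argument of arrow type is a variable. Full terms are closed under reduction with plain rules. The division, map, filter and quicksort systems of \cite{B18} are plain. Figure~\ref{fig-ord} is not, since $F$ is extracted from $\ms{lim}\,F$.

\begin{dfn}[Choice extension]
A \emph{choice extension} of $\cR$ adds a countable set of constants of base type, equipped with a well-founded order, and any number of rules $e\to t$. Here $e$ is a new constant, and $t$ is a closed term of the same sort built from $\bF$ and the new constants smaller than $e$.
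\end{dfn}

Termination of all choice extensions is a countable analogue of termination under non-deterministic collapses \cite{G94}. It is stronger than termination. For instance, Toyama's rule $\ms f\,\ms a\,\ms b\,x\to\ms f\,x\,x\,x$ terminates \cite{T87}, but $\ms f\,e\,e\,e$ loops once $e\to\ms a$ and $e\to\ms b$ are added.

\subsection{The tree measure}

A \emph{node} of sort $\sB$ is a tuple $(g,\vec a)$, where $g\in\bF$ has target $\sB$ and $\vec a$ gives a size $a_i\in D_\sC$ to each argument of $g$ whose type is a sort $\sC$. The sets $D_\sB$ are the smallest ones such that every countable set of nodes of sort $\sB$ is in $D_\sB$. Sizes are thus well-founded, countably branching trees.

By recursion, put $a\le b$ if for each $(g,\vec a)\in a$ there is $(g,\vec b)\in b$ with $a_i\le b_i$ for all $i$. This quasi-order contains inclusion, so a countable set of sizes is bounded by its union.

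The \emph{tree measure} gives $g$ one shape $(\vec Y;\{(g,\vec a)\})$ for each node $(g,\vec a)$. Here $Y_i=\{\sC_{a_i}\}$ if the $i$-th argument has sort $\sC$, and $Y_i=\emptyset$ if it has an arrow type. No occurrence is negative, so a constant rank works.

In Lemmas~\ref{lem-tree} and~\ref{lem-complete}, we work in a choice extension of a plain system whose new right-hand sides are full. This extension is again plain. We let the measure be trivial on the new constants, and fix an interpretation.

On terminating terms, the union of reduction and of the strict subterm relation is well-founded, and ``induction on $s$'' refers to it. The size of a terminating full term $s$ of sort $\sB$ is defined by induction on $s$:
\[\|s\|=\{(g,\|\vec u\|)\mid g\,\vec u\in H_\sB(s),\ g\in\bF\},\]
where $\|\vec u\|$ lists the sizes of the arguments of base type. If $s\to^*s'$, then $\|s'\|\subseteq\|s\|$.

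\begin{lem}\label{lem-tree}
Let $s$ be a terminating full term of sort $\sB$.
\begin{enumerate}
\item If $s\in\I{\sB_a}$, then $\|s\|\le a$.
\item Let $p$ be a subterm of sort $\sB$ of a left-hand side of $\cR$, $a\le\|s\|$ and $\Gamma\in\Cas(p,\{\sB_a\})$. There is $\theta$ such that $s\to^*p\theta$ and, for each variable $x$ of $p$ whose type is a sort $\sC$, $\Gamma$ contains some $(x,\sC_c)$ with $c\le\|x\theta\|$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We may assume $a\ne\infty$, and use induction on $s$. Let $g\,\vec u\in H_\sB(s)$ with $g\in\bF$. By \eqref{eq-a}, there is a node with $\{(g,\vec a)\}\le a$ and $u_i\in\I{\sC_{a_i}}$ for each argument $u_i$ of a sort $\sC$. By induction, $\|u_i\|\le a_i$. Hence $\{(g,\|\vec u\|)\}\le a$.

2. We use induction on $p$. If $p$ is a variable, map it to $s$. If $p=g\,\vec p$, then $\Gamma$ arises from a node with $\{(g,\vec a)\}\le a\le\|s\|$. So $s\to^*g\,\vec u$ with $a_i\le\|u_i\|$ for the arguments of base type. To these we apply the induction hypothesis. Every other $p_i$ is a variable, which we map to $u_i$. By linearity, the resulting substitutions can be merged.
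\end{proof}

\subsection{Typability of terminating terms}

For each ordinal $\xi$, let $K_\xi$ be the set of declarations that satisfy Size and Rules at the threshold $\infty$, with canonical case analyses and with $\bigcup_{\eta<\xi}K_\eta$ as earlier declarations. This increasing sequence becomes constant, with some value $K$. Ordered by stage of appearance, $K$ is canonical and valid at $\infty$. Moreover, it is \emph{closed}: it contains each declaration that satisfies these two conditions with $K$ as earlier declarations.

Let $\Omega$ give each variable all the sized types over its type, and put
\[\Ty(s)=\{P\mid\Omega\cup K\vdash_\infty s:P\}.\]
If $s$ is well-typed, the elements of $\Ty(s)$ are over its type. The threshold $\infty$ is saturated, so Theorem~\ref{thm-sn}(1) and Lemma~\ref{lem-typ}(4) give $s\in\I P$ for all $P\in\Ty(s)$. With Lemma~\ref{lem-tree}(1), we get for full $s$:
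\begin{equation}\label{eq-least}
\text{if }\sB_a\in\Ty(s),\text{ then $s$ terminates and }\|s\|\le a.
\end{equation}

The next proof follows the usual completeness argument for intersection types \cite{vB92}. A similar result, for a different model, is in \cite{Be08}.

\begin{lem}\label{lem-complete}
If $s$ is full and terminating, then $\Ty(s)\ne\emptyset$. If moreover $s$ has sort $\sB$, then $\sB_{\|s\|}\in\Ty(s)$.
\end{lem}

\begin{proof}
We use induction on $s$.
\begin{itemize}
\item $s=x\,v_1\ldots v_n$. The sets $\Ty(v_i)$ are non-empty. For any $P$ over the type of $s$, $\Omega$ gives $x$ the type $\Ty(v_1)\A\ldots\A\Ty(v_n)\A P$. So $P\in\Ty(s)$.

\item $s=\lambda x^U.t$. Take $P\in\Ty(t)$, and let $X$ be the set of all sized types over $U$. Then $X\A P$ is in $\Ty(s)$.

\item $s=(\lambda x.t)\,u\,\vec v$. The set $\Ty(u)$ is non-empty. If $P\in\Ty(t[u/x])$, then $\Ty(u)\A P$ is a type of $\lambda x.t$ by Lemma~\ref{lem-typ}(1,2), so $P\in\Ty((\lambda x.t)\,u)$. Hence $\Ty(s')\subseteq\Ty(s)$ for the reduct $s'=t[u/x]\,\vec v$. We conclude by the induction hypothesis for $s'$, using $\|s'\|\subseteq\|s\|$ at base type.

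\item $s=f\,s_1\ldots s_n$, of sort $\sB$. Put $X_i=\{\sC_{\|s_i\|}\}$ if $s_i$ has sort $\sC$, and $X_i=\Ty(s_i)$ otherwise. By induction, $\emptyset\ne X_i\subseteq\Ty(s_i)$. So it suffices to show that $(f,X_1\A\ldots\A X_n\A\sB_{\|s\|})$ is in $K$, for which we use closure.

Size is trivial for a new constant. For $f\in\bF$, it holds because $(f,\|\vec s\|)\in\|s\|$.

For Rules, take a rule $f\,\vec l\to r$ and $\Gamma\in\Cas(\vec l,\vec X)$. Apply Lemma~\ref{lem-tree}(2) to the $l_i$ of base type, and map every other $l_i$ to $s_i$. By linearity, this gives $\theta$ with $s\to^*f\,\vec l\theta\to r\theta$. By induction, and since $\|r\theta\|\subseteq\|s\|$, we have $\sB_{\|s\|}\in\Ty(r\theta)$. By Lemma~\ref{lem-typ}(1,2), $r$ has type $\sB_{\|s\|}$ under $K$ and the pairs $(x,Q)$ with $x$ free in $r$ and $Q\in\Ty(x\theta)$.

Consider such a pair. If $x$ has an arrow type, then $x$ is some $l_i$, $Q\in X_i$, and the pair is in $\Gamma$. Otherwise $Q=\sC_d$, and $\|x\theta\|\le d$ by \eqref{eq-least}. Then $\Gamma$ contains some $(x,\sC_c)$ with $c\le\|x\theta\|\le d$. By Lemma~\ref{lem-typ}(1), $\Gamma\cup K\vdash_\infty r:\sB_{\|s\|}$.\qedhere
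\end{itemize}
\end{proof}

\subsection{Existence of certificates}

Lemma~\ref{lem-complete} types each term separately, whereas Coverage asks for one declaration that accepts all arguments. We obtain it by building, with choice constants, a worst argument of each type.

\begin{thm}[Exactness]\label{thm-exact}
For a plain system $\cR$, the following are equivalent:
\begin{enumerate}
\item[(a)] every choice extension of $\cR$ terminates on well-typed terms;
\item[(b)] for the tree measure, $\cR$ has a canonical certificate at every proper threshold;
\item[(c)] for some size domains and measure, $\cR$ has a canonical certificate at every proper threshold.
\end{enumerate}
The implication from (c) to (a) holds for all systems.
\end{thm}

\begin{proof}
Clearly (b) implies (c).

\textbf{From (c) to (a).} Extend the measure trivially to the new constants. To a certificate, add the declaration $(e,\sB_\infty)$ for each new constant $e:\sB$. Place these declarations above the old ones and order them as the constants. Size and Coverage are clear, and each rule $e\to t$ satisfies Rules by Lemma~\ref{lem-typ}(3). The old canonical case analyses are unchanged. Lemma~\ref{lem-exists} and Theorem~\ref{thm-sn} therefore apply to the extension.

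\textbf{From (a) to (b).} Fix a proper threshold $\kappa$.

\emph{The extension.} Consider the sizes $\kappa_\sB$ and $\emptyset$ of each sort, and all the sizes that occur hereditarily in their nodes. There are countably many. For each such size $a$, add a constant $e_a$ of its sort. For each $(g,\vec a)\in a$, add the rule $e_a\to g\,\vec t$, where $t_i=e_{a_i}$ at base type, and $t_i=\lambda\vec x.e_\emptyset$, suitably typed, at arrow type. Ordering the constants by the height of their sizes shows that this is a choice extension. Its new right-hand sides are full, and it terminates by (a). Let $K$ and $\Ty$ refer to it.

By induction on $a$, we have $a\le\|e_a\|$. Write $e^\sB$ for the constant of $\kappa_\sB$. If $\sB_b\in\Ty(e^\sB)$, then $\kappa_\sB\le b$ by \eqref{eq-least}, and therefore $\sB_\infty\le_\kappa\sB_b$.

\emph{Worst arguments.} Let $T=U_1\A\ldots\A U_n\A\sB$. By induction on $T$, define a closed full term $w_T$ of type $T$ and, for each variable or symbol $h:T$, a full term $\widehat h$ of sort $\sB$:
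\[w_T=\lambda x_1^{U_1}\ldots x_n^{U_n}.\,(\lambda y_1\ldots y_n.\,e^\sB)\,\widehat{x_1}\ldots\widehat{x_n},
\qquad\widehat h=h\,w_{U_1}\ldots w_{U_n}.\]
We prove two claims together, by induction on $T$.
\begin{enumerate}
\item[(i)] If $P\in\Ty(w_T)$, then $T\le_\kappa P$.
\item[(ii)] Let $\Delta$ consist of $K$ and a subset of $\Omega$, and let $h:T$. If $\widehat h$ is typable in $\Delta$ at the threshold $\infty$, then $\Delta$ contains some $(h,P)$ with $P\le_\kappa T$.
\end{enumerate}
For (ii), the derivation gives $(h,P)\in\Delta$ with $P\le_\infty X_1\A\ldots\A X_n\A\sB_b$, where $w_{U_i}$ has all the types in $X_i$. As $w_{U_i}$ is closed, $X_i\subseteq\Ty(w_{U_i})$. Claim (i) for $U_i$ gives $\{U_i\}\le_\kappa X_i$. Since $b\le\infty$, we get $P\le_\kappa T$.

For (i), write $P=X_1\A\ldots\A X_n\A\sB_b$. The body of $w_T$ has type $\sB_b$ when each $x_i$ has the types $X_i$. Inverting (app) and (lam), we find that $\sB_b\in\Ty(e^\sB)$ and, since the sets in (app) are non-empty, that each $\widehat{x_i}$ is typable. The first fact gives $\sB_\infty\le_\kappa\sB_b$. The second gives $X_i\le_\kappa\{U_i\}$, by (ii) for $U_i$. Hence $T\le_\kappa P$.

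\emph{The certificate.} For $f\in\bF$, the term $\widehat f$ terminates, so it is typable by Lemma~\ref{lem-complete}. By (ii), $K$ contains some $(f,P)$ with $P\le_\kappa\Theta(f)$. Now remove from $K$ the declarations of the new constants. These constants do not occur in $\cR$, so the remaining family is canonical and valid for $\cR$ at $\infty$, hence at $\kappa$. We have just shown that it satisfies Coverage.
\end{proof}

\section{Termination criterion over the natural numbers}
\label{sec-nat}

In this section, we describe certificates by finite annotations. We assume that $\bF$ is finite, but $\cR$ may be infinite and need not be plain. Every size domain is $\omega_1$.

\subsection{Size expressions}

\emph{Size expressions} are built from variables, $0$, $1$, $+$, $\times$ and ``if $a\le b$ then $c$ else $d$''. They include $\max$ and $\min$. A \emph{formula} is a Boolean combination of inequalities between expressions. In $\omega_1$, we interpret $+$ and $\times$ by Hessenberg's natural sum and product, which extend the operations of $\bN$.

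The next lemma rests on the classical device of replacing $\omega$ by a large integer in Cantor normal forms.

\begin{lem}[Transfer]\label{lem-transfer}
A formula satisfiable in $\omega_1$ is satisfiable in $\bN$.
\end{lem}

\begin{proof}
Write an ordinal and its exponents in Cantor normal form. This expresses it uniquely as a polynomial, with coefficients in $\bN$, in the ordinals $Z_\gamma=\omega^{\omega^\gamma}$. The natural operations are the sum and product of polynomials. Monomials are compared by the exponent of the largest $Z_\gamma$ at which they differ, and polynomials by the coefficient of the largest monomial at which they differ.

Let $\nu$ satisfy the formula, and let $S$ be the finite set of values of its subexpressions. Let $Z_{\gamma_0}<\ldots<Z_{\gamma_p}$ be the $Z_\gamma$ occurring in $S$, and let $N\ge2$ exceed all exponents and coefficients in $S$. Consider the semiring morphism $\pi$ into $\bN$ that maps $Z_{\gamma_i}$ to $N^{N^i}$.

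It sends $\prod_iZ_{\gamma_i}^{d_i}$ to $N^d$, where $d$ has the digits $d_p\ldots d_0$ in base $N$. So it is strictly increasing on the monomials occurring in $S$. The coefficients of $a\in S$ are then the digits of $\pi(a)$ in base $N$, so $\pi$ is strictly increasing on $S$. By induction, the value of each subexpression under $\pi\circ\nu$ is the image of its value under $\nu$. Hence $\pi\circ\nu$ satisfies the formula.
\end{proof}

\subsection{Annotated rules}

\begin{dfn}[Annotated signature]
Each symbol $f$ is given a \emph{scheme} $\oT(f)$, obtained by annotating each sort in $\Theta(f)$ with an expression or $\infty$. Negative occurrences must carry a variable or $\infty$. Let $\vec\alpha^f$ be the variables of $\oT(f)$.

Some symbols are declared \emph{measured}. A measured symbol $g$ has a set of \emph{accessible} arguments and a scheme $U_1\A\ldots\A U_n\A\sB_\sigma$ with $\sigma\ne\infty$. It has a shape $(\vec Y;\sigma\mu)$ for each valuation $\mu$ in $\omega_1$, where $Y_i=\{U_i\mu\}$ if $i$ is accessible and $Y_i=\emptyset$ otherwise. The other symbols have the trivial measure. We require that a rank function exist.
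\end{dfn}

The last requirement can be checked as follows. Give each sort a level in $\bN$, and declare each level either \emph{positive} or \emph{graded}. For each occurrence of $\sC_e$ in an accessible $U_i$ as above, check that one of the following holds:
\begin{itemize}
\item $\sC$ has a smaller level than $\sB$;
\item they have the same positive level, and the occurrence is positive in $U_i$;
\item they have the same graded level, $e\ne\infty$, and $e<\sigma$ is valid in $\bN$.
\end{itemize}
For $\sB$ of level $\ell$, we then take $\rho(\sB_a)=(\ell,0)$ if $\ell$ is positive and $\rho(\sB_a)=(\ell,a)$ if it is graded, with the lexicographic order. By Lemma~\ref{lem-transfer}, this is a rank function.

Consider a rule $f\,l_1\ldots l_m\to r$ with $\oT(f)=U_1\A\ldots\A U_m\A V$. We compute a conjunction $C$ and an annotated environment $\Gamma$ by processing the pairs $(l_i,U_i)$:
\begin{itemize}
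\item a pair $(x,U)$ is added to $\Gamma$;
\item for $(g\,\vec p,\sB_e)$ with $g$ measured, take a copy $\vec U'\A\sB_\sigma$ of $\oT(g)$ with fresh variables, add $\sigma\le e$ to $C$ unless $e=\infty$, and process $(p_j,U_j')$ for each accessible $j$;
\item other pairs are ignored.
\end{itemize}
This mirrors the definition of $\Cas$. Thus each element of $\Cas(\vec l,\vec U\mu)$ is $\Gamma\nu$ for some extension $\nu$ of $\mu$ satisfying $C$. The \emph{parameters} of the rule are $\vec\alpha^f$, the fresh variables, and one more variable $k$, which stands for the threshold.

\begin{dfn}[Decoration]
A \emph{decoration} of the rule consists of the following choices, all expressions being over the parameters:
\begin{itemize}
\item for each occurrence of a symbol $g$ in $r$, expressions $\psi$ for $\vec\alpha^g$;
\item for each bound variable of $r$, an annotation of its type;
\item for each occurrence of a free variable in $r$, one of its types in $\Gamma$.
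\end{itemize}
Each subterm of $r$ then receives an annotated type. An occurrence of $g$ receives $\oT(g)\psi$. An abstraction receives $U\A W$ if its variable has $U$ and its body $W$. An application of a term of type $U\A W$ to a term of type $U'$ receives $W$, and generates the condition $U'\le U$. Finally, the type $W$ of $r$ generates $W\le V$.

Decompose these conditions along arrows into conditions $\sB_a\le\sB_b$, and replace $\infty$ by $k$. Let $\Phi$ be the conjunction of the resulting inequalities $\min(a,k)\le b$. The decoration is \emph{correct} if $C$ implies $\Phi$ in $\bN$.
\end{dfn}

The inequality $\min(a,k)\le b$ expresses subtyping at the constant threshold $k$, at which $\sB_k$ and $\sB_\infty$ are subtypes of each other. So, by Lemma~\ref{lem-typ}(1) and induction on $r$, a valuation $\nu$ satisfying $\Phi$ gives a derivation of $r:V\nu$ at the threshold $k\nu$, from $\Gamma\nu$ and the declarations $(g,\oT(g)\psi\nu)$.

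\subsection{Termination conditions}

\begin{dfn}[Call graph]
Assume that each rule has a decoration, and let $D$ be $\bN$ or $\omega_1$. The vertices of the \emph{call graph over $D$} are the triples $(f,\vec a,c)$, where $\vec a$ gives values in $D$ to $\vec\alpha^f$ and $c\in D$. For each rule of $f$, each occurrence of a symbol $g$ decorated by $\psi$ in its right-hand side, and each valuation $\nu$ in $D$ satisfying $C$, there is an edge
\[(f,\vec\alpha^f\nu,k\nu)\longrightarrow(g,\vec b,k\nu)\qquad\text{for all }\vec b\le\psi\nu\text{ componentwise}.\]
\end{dfn}

\begin{thm}[Arithmetical criterion]\label{thm-nat}
If each rule has a correct decoration and the resulting call graph over $\bN$ has no cycle, then $\cR$ has a canonical certificate at every proper threshold. Hence $\cR$ and all its choice extensions terminate on well-typed terms.
\end{thm}

\begin{proof}
\textbf{Well-foundedness.} Suppose that the call graph over $\omega_1$ has an infinite path. Its third component is constant. Since $\bF$ is finite and a finite product of well-orders is a well-quasi-order, the path contains a vertex $(f,\vec a,c)$ and, later, a vertex $(f,\vec b,c)$ with $\vec a\le\vec b$. The edge entering the second vertex can be redirected to the first, which gives a cycle. (This step is familiar from well-structured transition systems \cite{FS01}.)

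Fix the rules and occurrences used along this cycle. The existence of a cycle using them is the satisfiability of a formula, with one copy of the parameters for each edge. By Lemma~\ref{lem-transfer}, there is a cycle over $\bN$, a contradiction.

\textbf{The certificate.} A proper threshold is bounded by a constant one, since there are countably many sorts. So let the threshold be constantly $c\in\omega_1$. Take all declarations $(f,\oT(f)\mu)$, indexed by $(f,\mu)$. Put $(g,\mu')\prec(f,\mu)$ if there is an edge from $(f,\mu,c)$ to $(g,\mu',c)$. We have shown that $\prec$ is well-founded.

Size holds with the shape given by $\mu$ if $f$ is measured, and with a trivial shape of size $0$ otherwise. For Coverage, take $\mu$ constantly $c$. Every negative annotation of $\oT(f)\mu$ is then $c$ or $\infty$, so $\oT(f)\mu\le_c\Theta(f)$.

For Rules, an element of the canonical case analysis is $\Gamma\nu$, where $\nu$ extends $\mu$ and satisfies $C$. Set $k\nu=c$. The formula $C\wedge\neg\Phi$ is unsatisfiable in $\bN$, hence in $\omega_1$ by Lemma~\ref{lem-transfer}. So $\nu$ satisfies $\Phi$, and $r$ has type $V\nu$ under $\Gamma\nu$ and declarations below $(f,\mu)$.

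The last assertion is the implication from (c) to (a) in Theorem~\ref{thm-exact}.
\end{proof}

We comment on two of the hypotheses.

\smallskip
\textbf{Acyclicity.} It follows from the existence of any ordering of the kind used in (B4). Indeed, suppose that $(g,\psi\nu)<(f,\vec\alpha^f\nu)$ for all calls, where $<$ is well-founded and is preserved when the sizes on its right increase. Along a path, the successive pairs $(g,\psi\nu)$ then decrease, so there is no cycle.

The size-change principle \cite{LJB01} can also be used. For each call, draw an arc from $\alpha^f_i$ to $\alpha^g_j$ if $C$ implies $\psi_j\le\alpha^f_i$, and make it strict if $C$ implies $\psi_j<\alpha^f_i$. If these graphs satisfy the size-change condition, then there is no infinite path, hence no cycle.

\smallskip
\textbf{The language of expressions.} The theorem becomes false if the truncated predecessor $\mathrm{pred}$ is added. We adapt a known counterexample on limit sizes \cite{HPS96,A08}. Let $\ms0:\sN_0$ and $\ms s:\sN_\alpha\A\sN_{\alpha+1}$ be measured, and take $\ms p:\sN_\alpha\A\sN_{\mathrm{pred}(\alpha)}$ and $\ms g:(\sN\A\sN_\alpha)\A\sN_\alpha\A\sN$, with
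\[\ms p\,(\ms s\,x)\to x,\qquad
\ms g\,F\,(\ms s\,x)\to\ms g\,(\lambda n.\,\ms p\,(F\,(\ms s\,n)))\,(\ms p\,(F\,(\ms s\,\ms0))).\]
In the second rule, $C$ implies $\alpha\ge1$, and the recursive call can be decorated by $\mathrm{pred}(\alpha)<\alpha$. So all the conditions over $\bN$ hold. However, if $F\,u\to^*\ms s\,u$ for all $u$, then $\ms g\,F\,(\ms s\,\ms0)\to^+\ms g\,F'\,(\ms s\,\ms0)$ for some $F'$ with the same property. Hence $\ms g\,\ms s\,(\ms s\,\ms0)$ does not terminate.

\section{Examples}
\label{sec-ex}

In this section, we apply Theorem~\ref{thm-nat} to three systems. Each of them violates the hypotheses of \cite[Theorem~1]{B18} for every choice of its parameters. The symbols $\ms0:\sN_0$ and $\ms s:\sN_\alpha\A\sN_{\alpha+1}$ are measured, and $\sN$ has the positive level $0$. All arguments of measured symbols are accessible. When an argument has size $\infty$, the corresponding variable is instantiated by $k$.

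\begin{exa}[Matching on defined symbols, with transfinite sizes]
Extend Figure~\ref{fig-ord} by
\[
\begin{array}{rcl}
\ms{mul}\,x\,\ms{zero}&\to&\ms{zero}\\
\ms{mul}\,x\,(\ms{succ}\,y)&\to&\ms{add}\,(\ms{mul}\,x\,y)\,x\\
\ms{mul}\,x\,(\ms{lim}\,F)&\to&\ms{lim}\,(\lambda n.\,\ms{mul}\,x\,(F\,n))\\
\ms{mul}\,x\,(\ms{add}\,y\,z)&\to&\ms{add}\,(\ms{mul}\,x\,y)\,(\ms{mul}\,x\,z).
\end{array}
\]
Let $\sO$ have the positive level $1$. We measure $\ms{zero}:\sO_0$, $\ms{succ}:\sO_\alpha\A\sO_{\alpha+1}$, $\ms{lim}:(\sN\A\sO_\alpha)\A\sO_{\alpha+1}$ and $\ms{add}:\sO_\alpha\A\sO_\beta\A\sO_{\alpha+\beta+1}$. We also take $\ms{mul}:\sO_\alpha\A\sO_\beta\A\sO_{(\alpha+1)\beta}$ and $\ms{swap}:\sO_\alpha\A\sO_\alpha$. Decorate each symbol by the sizes of its arguments. The rules on $\ms{zero}$ are immediate, and the others give:
\[
\begin{array}{l|l|l|l}
\text{rule}&C&\text{size of }r&\text{recursive calls}\\\hline
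\ms{add}\text{ on }\ms{succ},\ms{lim}&\gamma+1\le\beta&\alpha+\gamma+2&(\alpha,\gamma)\\
\ms{add}\text{ on }\ms{add}&\gamma+\delta+1\le\beta&\alpha+\gamma+\delta+2&(\alpha,\gamma),\ (\alpha+\gamma+1,\delta)\\
\ms{mul}\text{ on }\ms{succ}&\gamma+1\le\beta&(\alpha+1)(\gamma+1)&(\alpha,\gamma)\\
\ms{mul}\text{ on }\ms{lim}&\gamma+1\le\beta&(\alpha+1)\gamma+1&(\alpha,\gamma)\\
\ms{mul}\text{ on }\ms{add}&\gamma+\delta+1\le\beta&(\alpha+1)(\gamma+\delta)+1&(\alpha,\gamma),\ (\alpha,\delta)\\
\ms{swap}&\beta+\gamma<\alpha,\ \delta<\gamma&\delta+\beta+2&\delta+\beta+1
\end{array}
\]
In each line, $C$ implies that the size of $r$ is within the declared bound, and that the last component decreases in recursive calls. There is no mutual recursion, so the call graph has no cycle. In \cite{B18}, the variables below $\ms{add}$ are not accessible.
\end{exa}

\begin{exa}[Non-positive constructor]
Let $\sL$ be a sort of $\lambda$-terms in higher-order abstract syntax, with the graded level $1$. We measure $\ms{var}:\sN\A\sL_0$, $\ms{app}:\sL_\alpha\A\sL_\alpha\A\sL_{\alpha+1}$ and $\ms{lam}:(\sL_0\A\sL_\alpha)\A\sL_{\alpha+1}$. The function $\ms{cnt}:\sL_\alpha\A\sN\A\sN$ counts nodes, and uses its accumulator to name bound variables:
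\[
\begin{array}{rcl}
\ms{cnt}\,(\ms{var}\,i)\,n&\to&\ms s\,n\\
\ms{cnt}\,(\ms{app}\,t\,u)\,n&\to&\ms{cnt}\,t\,(\ms{cnt}\,u\,(\ms s\,n))\\
\ms{cnt}\,(\ms{lam}\,F)\,n&\to&\ms{cnt}\,(F\,(\ms{var}\,n))\,(\ms s\,n).
\end{array}
\]
In the last two rules, $C$ is $\gamma+1\le\alpha$, and $\Gamma$ gives $t,u:\sL_\gamma$ and $F:\sL_0\A\sL_\gamma$. Since $\ms{var}\,n:\sL_0$, every recursive call is decorated by $\gamma<\alpha$. The variable $F$ is accessible neither in \cite{B18} nor in \cite{FK19}, because $\sL$ occurs negatively in its type.
\end{exa}

\begin{exa}[Recursion through an iterator]
Take $\ms{it}:(\sN_\alpha\A\sN_\alpha)\A\sN_\beta\A\sN_\alpha\A\sN_\alpha$ and $\ms f:\sN_\alpha\A\sN_\alpha$, with
\[
\begin{array}{rcl@{\qquad}rcl}
\ms{it}\,F\,\ms0\,x&\to&x&\ms f\,\ms0&\to&\ms0\\
\ms{it}\,F\,(\ms s\,n)\,x&\to&F\,(\ms{it}\,F\,n\,x)&\ms f\,(\ms s\,x)&\to&\ms s\,(\ms{it}\,(\lambda y.\,\ms f\,y)\,x\,x).
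\end{array}
\]
The recursive call of $\ms{it}$ decreases $\beta$. In the last rule, $x:\sN_\gamma$ with $\gamma+1\le\alpha$. Annotate $y$ by $\gamma$, and instantiate all scheme variables by $\gamma$. The decoration is correct and the call of $\ms f$ decreases $\alpha$, so there is no cycle. We may also add $\ms{rand}:\sN$ with the infinitely many rules $\ms{rand}\to\ms s^i\,\ms0$.

Types like that of $\ms{it}$ are usual in functional languages \cite{A12}, but \cite{B18} does not annotate functional arguments of defined symbols. There, $y$ must have size $\infty$, and the call $\ms f\,y$ is rejected. Likewise, the static dependency pair from $\ms f\,(\ms s\,x)$ to $\ms f\,y$, with $y$ arbitrary, admits an infinite chain.
\end{exa}

The union of the three systems satisfies Theorem~\ref{thm-nat} with the same decorations.

\section{Decidability of typing in the max-plus algebra}
\label{sec-dec}

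In this section, we assume that schemes only use \emph{max-plus expressions}, built from variables, $0$, $1$, $+$ and $\max$. We show that decorations need not be supplied. Decorations may still use conditionals, and this is what makes least solutions exist. Our result therefore concerns the typing conditions of Section~\ref{sec-nat}, and not the more restrictive judgment of \cite{B18}.

\begin{lem}\label{lem-least}
Consider finitely many inequalities $\min(a,k)\le z$, where $z$ is an unknown and $a$ is a max-plus expression in unknowns and parameters. For each value of the parameters in $\bN$, they have a least solution. This solution is given by size expressions in the parameters that can be computed in polynomial time, if subexpressions are shared.
\end{lem}

\begin{proof}
Replacing each value $z$ of a solution by $\min(z,k)$ gives a solution. So it suffices to consider solutions bounded by $k$. Draw an edge from $z'$ to $z$ if $z'$ occurs in the left-hand side of an inequality for $z$. A max-plus expression is at least as large as each of its variables. Hence a bounded solution satisfies $z'\le z$ along edges, and is constant on strongly connected components.

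We treat the components in topological order. For a component $S$, take the maximum of the expressions $a$ in the inequalities for the unknowns of $S$, or $0$ if there are none. Replace the unknowns of $S$ by one variable $y$, and earlier unknowns by the expressions already found. Call the result $p(y)$, and put $y_0=p(0)$. We give the unknowns of $S$ the value
\[z_S=\text{if }p(y_0)\le y_0\text{ then }\min(y_0,k)\text{ else }k.\]
Since $p$ is monotone, $\min(p(z_S),k)\le z_S$ in both cases. So we obtain a solution.

Let $y\le k$ be the value on $S$ of another bounded solution. By induction, its values on earlier components are at least ours, so $\min(p(y),k)\le y$. If $y=k$, then $z_S\le y$. Otherwise $p(y)\le y$, and hence $y_0\le y$.

For fixed parameters, $p$ is a maximum of functions $x\mapsto mx+c$ with $m,c\in\bN$ and $c\le y_0$. Suppose that $my_0+c>y_0$ for one of them. Then $m\ge1$, so $p(y)\ge my_0+c+(y-y_0)>y$, a contradiction. Therefore $p(y_0)\le y_0$, and $z_S\le y_0\le y$.

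With sharing, each inequality is copied twice, which gives the time bound.
\end{proof}

\begin{thm}[Decidability]\label{thm-dec}
Assume that schemes are max-plus. Take a rule, and choose a type in $\Gamma$ for each occurrence of a free variable in its right-hand side. One can compute in polynomial time a decoration $d$ with these choices such that:
\begin{enumerate}
\item if some decoration $d'$ with the same choices is correct, then $d$ is correct, and each edge it contributes to the call graph over $\bN$ is contributed by $d'$;
\item the correctness of $d$ is decidable, in coNP.
\end{enumerate}
In particular, it is decidable whether a rule has a correct decoration. For a left-linear system, if any decorations satisfy the hypotheses of Theorem~\ref{thm-nat}, then the computed ones do.
\end{thm}

\begin{proof}
Use a fresh unknown for each component of each $\psi$, and for each annotation of a bound variable. Nothing is lost by excluding $\infty$ there, since $\Phi$ replaces it by $k$.

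Call an annotation \emph{simple} if it is an unknown or contains no unknown. By induction on a subterm of $r$, the negative annotations of its type are simple. For a symbol, this is the requirement on schemes. For a variable, all annotations are simple, which also settles abstractions. For an application, the property is inherited from the function.

When $U'\le U$ is decomposed, each right-hand side is a negative annotation of $U'$ or a positive annotation of $U$. The latter is either a negative annotation of a type $U\A W$ or an annotation of $V$. So all right-hand sides are simple. Hence $\Phi=\Phi_1\wedge\Phi_2$, where $\Phi_1$ has the form of Lemma~\ref{lem-least} and the right-hand sides of $\Phi_2$ contain no unknown. Let $d$ be given by the least solution of $\Phi_1$.

Let $d'$ be correct, and let $\nu$ satisfy $C$ in $\bN$. The values of $d'$ under $\nu$ satisfy $\Phi_1$, so they are at least those of $d$. They satisfy $\Phi_2$, which stays true when unknowns decrease. Hence $d$ is correct. The inclusion of edges holds because the targets of edges are closed downwards.

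Finally, naming each shared subexpression turns $C\wedge\neg\Phi$ into an existential Presburger formula of polynomial size. The satisfiability of such formulas is in NP, since integer programming is \cite{P81}. There are finitely many choices of types in $\Gamma$, and at most one if the rule is left-linear.
\end{proof}

The size-change arcs of Section~\ref{sec-nat} are then computable too. So a finite system with max-plus schemes can be submitted to typing and to the size-change test with no further input.

\section{Conclusion}

We have extended size-based termination to arbitrary left-hand sides, infinitely branching rules, non-positive constructors and partially ordered sizes. On plain systems, canonical certificates exist exactly when termination is stable under countable choice. With polynomial annotations and $\max$, the conditions can be checked over $\bN$ although sizes are transfinite, and with max-plus schemes the typing conditions are decidable.

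Several questions remain. We proved exactness for plain systems only, and it relies on infinite certificates over the tree measure, not on arithmetical annotations. We have no characterization for non-linear rules or for rules that extract functions from data. We give sufficient tests for the acyclicity of the call graph but no decision procedure, and we assume that the schemes of symbols are given. It would also be interesting to treat polymorphic and dependent types, and matching modulo $\beta\eta$.

\end{document}
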